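# Short proofs of the partition and Ramsey theorems for Ketonen–Solovay largeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short, self-contained proofs of both main theorems of Le Houérou and Patey [LP]. Their partition theorem follows from one observation: the descent of $\beta\oplus\gamma$ along fundamental sequences passes through $\beta[x]\oplus\gamma$. Their Ramsey theorem then follows from one direct induction, which also lowers the bound from $\omega^{kn+3}$ to $\omega^{kn+1}\cdot 9$.

## 1. Introduction

### Definitions

All ordinals are below $\varepsilon_0$, all sets are finite sets of positive integers, and $x,y$ denote positive integers. We write $A<B$ if every element of $A$ is below every element of $B$.

We write Cantor normal forms with repetitions, as $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_p}$ with $\alpha_1\ge\dots\ge\alpha_p$, and call the summands the *terms* of $\alpha$. The natural sum $\beta\oplus\gamma$ merges the two lists of terms. Put $0[x]=0$. If $\alpha=\mu+\omega^\delta$, where $\omega^\delta$ is the last term and $\mu$ is the sum of the others, put

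$$
\alpha[x]=\begin{cases}\mu&\text{if }\delta=0,\\ \mu+\omega^{\delta-1}\cdot x&\text{if $\delta$ is a successor},\\ \mu+\omega^{\delta[x]}&\text{if $\delta$ is a limit.}\end{cases}
$$

The *descent* of $\alpha$ along $X=\{x_0<\dots<x_{p-1}\}$ is the sequence
$$\alpha,\quad \alpha[x_0],\quad \alpha[x_0][x_1],\quad\dots,\quad \alpha[x_0]\cdots[x_{p-1}].$$
Its last entry is denoted by $\alpha[X]$. The set $X$ is *$\alpha$-large* if $\alpha[X]=0$. It is *at most $\alpha$-large* if no proper initial segment of it is $\alpha$-large.

We write $X\to(\alpha)^2_k$ if every colouring of the pairs of $X$ with $k$ colours has an $\alpha$-large homogeneous set.

### Previous results

Largeness was introduced by Ketonen and Solovay [KS]. They showed that $X\to(\omega)^2_k$ when $X$ is $\omega^{k+4}$-large and $\min X\ge3$. Bigorajska and Kotlarski [BK1] proved a pigeonhole theorem for a variant of the notion. Patey and Yokoyama [PY] showed that, for each $n$, some finite power of $\omega$ suffices for $X\to(\omega^n)^2_2$. Kołodziejczyk and Yokoyama [KY] obtained the explicit bound $\omega^{300n}$.

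The best results known to me are the two main theorems of Le Houérou and Patey.

* **[LP, Main Theorem 1.1].** If $B$ is at most $\beta$-large and $C$ is at most $\gamma$-large, then $B\cup C$ is at most $(\beta\oplus\gamma)$-large.
* **[LP, Main Theorem 1.2].** If $n,k\ge1$, $X$ is $\omega^{kn+3}$-large and $\min X\ge17$, then $X\to(\omega^n)^2_k$.

As explained in [LP], the exponent in the second result is optimal up to an additive constant, by a lower bound of Kotlarski, Piekart and Weiermann [KPW].

### What is new

We prove the following two theorems, which contain these results.

**Theorem A.** *If $B$ is at most $\beta$-large and $C$ is at most $\gamma$-large, then no proper subset of $B\cup C$ is $(\beta\oplus\gamma)$-large. In particular, $B\cup C$ is at most $(\beta\oplus\gamma)$-large.*

**Theorem B.** *Let $n,k\ge1$. If $X$ is $\omega^{kn+1}\cdot9$-large, then $X\to(\omega^n)^2_k$. In particular, this holds if $\min X\ge9$ and $X$ is $\omega^{kn+2}$-large or $\omega^{kn+3}$-large.*

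The proof of the partition theorem in [LP] builds a Hardy-like hierarchy of partial functions, develops its properties using the Ketonen–Solovay relation $\Rightarrow_x$, and proves a growth inequality in five cases. A version based on a variant of $\Rightarrow_x$ is announced there, but I am not aware that it has appeared. Our proof needs neither the hierarchy nor the theory of $\Rightarrow_x$. We show that one decreasing sequence of ordinals is a subsequence of another.

The proof of the Ramsey theorem in [LP] first extracts a sparse subset. It then combines three separate bounds: one for a multicolour Erdős–Moser theorem, one generalizing the Ketonen–Solovay theorem, and one for transitive colourings. We use none of these. We give each colour its own target $\omega^{n_i}\cdot d$ and induct on $n_1+\dots+n_k$.

Several ingredients are borrowed, and are reproved below.

* Lemma 2 is standard. Part (a) is a norm estimate like [BK2, Lemma 2.1], and part (b) is a form of the Bachmann property.
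* Using a norm to count the steps spent on small terms comes from [LP], who build on [BK1].
* A subsequence argument proves closure under supersets below $\omega^\omega$ in [KY, §1].
* Step 2 of Proposition 5 is the grouping construction of [PY] and [KY, §2.1], in the one-pass form of [LP, §3.5]. The groups are also used in pairs there.

The only result we use without proof is the classical finite Ramsey bound.

## 2. The partition theorem

Two facts are immediate from the definition.

* The ordinal $\omega^\delta[x]$ has at most $x$ terms, all with exponent $\delta[x]$.
* Descents work from the right. If no term of $\mu$ is smaller than a term of $\tau$, then the descent of $\mu+\tau$ copies that of $\tau$, leaving $\mu$ untouched, until it reaches $\mu$.

Define a norm by $N(0)=0$ and
$$N(\omega^{\alpha_1}+\dots+\omega^{\alpha_p})=p+N(\alpha_1)+\dots+N(\alpha_p).$$
The three clauses defining $\alpha[x]$ give $N(\alpha[x])\ge N(\alpha)-1$, by induction in the third clause. So a descent from $\tau$ to $0$ takes at least $N(\tau)$ steps.

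The first two lemmas describe the ordinals that a single step can jump over.

**Lemma 1.** *Let $\lambda$ be a limit with last term $\omega^\theta$, and let $\lambda[y]\le\rho<\lambda$.*

1. *If $\theta$ is a successor, then $\rho$ has at least $y$ terms, and more than $y$ if $\rho>\lambda[y]$.*
2. *If $\theta$ is a limit, then $\rho$ has a term $\omega^\eta$ with $\theta[y]\le\eta<\theta$.*

*Proof.* Write $\lambda=\nu+\omega^\theta$. The terms of $\rho$ are those of $\nu$, followed by those of some $\rho'$ with $\omega^\theta[y]\le\rho'<\omega^\theta$. In case 1, $\rho'$ begins with $y$ copies of $\omega^{\theta-1}$, and has a further term unless $\rho=\lambda[y]$. In case 2, take the first term of $\rho'$. ∎

**Lemma 2.** *Let $\lambda$ be a limit and let $\lambda[y]\le\rho<\lambda$. Then:*

*(a) $y\le N(\rho)$;*

*(b) if $\rho=\alpha[x]$ for some $\alpha\ge\lambda$, then $y\le x$.*

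*Proof.* We use induction on $\lambda$ and the two cases of Lemma 1.

(a) In case 1, $\rho$ has at least $y$ terms. In case 2, induction gives $y\le N(\eta)\le N(\rho)$.

(b) Write $\alpha=\mu+\omega^\delta$, where $\omega^\delta$ is the last term. Since $\mu\le\rho<\lambda\le\alpha$, all three ordinals begin with the terms of $\mu$. Cancelling these, we may assume $\alpha=\omega^\delta$. Then $\rho$ has at most $x$ terms, all with exponent $\delta[x]$. Case 1 gives $y\le x$. Case 2 gives $\theta[y]\le\delta[x]<\theta\le\delta$, and induction applies. ∎

The next lemma is the key step.

**Lemma 3.** *Let $\beta>0$, let $X$ be $(\beta\oplus\gamma)$-large, and let $x\le\min X$. Then the descent of $\beta\oplus\gamma$ along $X$ passes through $\beta[x]\oplus\gamma$.*

*Proof.* Let $\omega^\delta$ be the last term of $\beta$, and let $\tau$ be the sum of the terms of $\gamma$ that are smaller than $\omega^\delta$. Collecting all other terms into $\mu$, we have
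$$
\beta\oplus\gamma=\mu+\omega^\delta+\tau,\qquad \beta[x]\oplus\gamma=\mu+\rho,\qquad\text{where }\rho=\omega^\delta[x]\oplus\tau<\omega^\delta .
$$
The descent first spends at least $N(\tau)$ steps removing $\tau$. It then runs from $\mu+\omega^\delta$ down to $\mu$, using only numbers $y\ge x+N(\tau)$. Suppose that it misses $\mu+\rho$. Then one of these steps, from $\mu+\lambda$ to $\mu+\lambda[y]$, satisfies
$$\lambda[y]<\rho<\lambda\le\omega^\delta .$$
In particular $\lambda$ is a limit. Now $\rho$ has at most $x+N(\tau)\le y$ terms, so case 1 of Lemma 1 is impossible.

Hence $\rho$ has a term $\omega^\eta$ with $\theta[y]\le\eta<\theta$ for some limit $\theta\le\delta$. If this is a term of $\tau$, then Lemma 2(a) gives $y\le N(\eta)<N(\tau)$, which is false. So $\eta=\delta[x]$, and Lemma 2(b) gives $y\le x$. Thus $y=x=\min X$, and the step in question is the first of the whole descent. But then $\tau=0$ and $\lambda=\omega^\delta$, so $\lambda[y]=\rho$, a contradiction. ∎

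**Proof of Theorem A.** We may assume that $B\cup C=\{x_0<\dots<x_p\}$ is nonempty. For $j\le p$, put
$$\beta_j=\beta[\{b\in B:b<x_j\}],\qquad \gamma_j=\gamma[\{c\in C:c<x_j\}].$$
By hypothesis, $\beta_j>0$ if $x_j\in B$, and $\gamma_j>0$ if $x_j\in C$. In particular, $\beta_j\oplus\gamma_j>0$ for all $j\le p$.

Suppose that a proper subset $\{y_0<\dots<y_{q-1}\}$ is $(\beta\oplus\gamma)$-large, with descent $\alpha_0,\dots,\alpha_q=0$. Then $q\le p$, and $y_l\ge x_l$ for all $l<q$. We claim that for each $j\le p$,
$$\beta_j\oplus\gamma_j=\alpha_l\quad\text{for some }l\ge j .$$

This is clear for $j=0$. Suppose it holds for some $j<p$. Then $l<q$, and the set $\{y_l,\dots,y_{q-1}\}$ is $(\beta_j\oplus\gamma_j)$-large with minimum at least $x_j$. Apply Lemma 3 with $x=x_j$: to $\beta_j$ if $x_j\in B$, to $\gamma_j$ if $x_j\in C$, and to one after the other if both hold. It shows that the descent goes on to reach the smaller ordinal $\beta_{j+1}\oplus\gamma_{j+1}$. This proves the claim.

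For $j=p$ the claim forces $l=q$. So $\beta_p\oplus\gamma_p=0$, a contradiction. ∎

**Corollary 4.**

*(a) Every superset of an $\alpha$-large set is $\alpha$-large.*

*(b) If an $\omega^m\cdot qa$-large set is split into $q$ classes, then some class is $\omega^m\cdot a$-large.*

*Proof.* (a) A set that is not $\alpha$-large is at most $\alpha$-large. By Theorem A with $C=\emptyset$ and $\gamma=0$, it has no $\alpha$-large subset.

(b) Suppose that $B$ is not $\beta$-large and $C$ is not $\gamma$-large, and take $z$ above all their elements. Theorem A applies to $B\cup\{z\}$ and $C$, and shows that $B\cup C$ is not $(\beta\oplus\gamma)$-large. Now use induction on $q$. ∎

*Remark.* Theorem B needs this section only for ordinals below $\omega^\omega$. These have no limit exponents, so Lemma 2 and the last paragraph of the proof of Lemma 3 can then be omitted.

## 3. The Ramsey theorem

We use three elementary facts about largeness.

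**(L1)** *A set is $\omega^m\cdot a$-large if and only if it contains $\omega^m$-large sets $X_1<\dots<X_a$.* Indeed, the descent removes the $a$ terms one after another. For the "if" direction, shrink each $X_j$ to its shortest $\omega^m$-large initial segment and apply Corollary 4(a) to the union.

**(L2)** *If $\{z\}<H$, then $\{z\}\cup H$ is $\omega^{m+1}$-large if and only if $H$ is $\omega^m\cdot z$-large.* This is the definition. With (L1), it shows that an $\omega^{m+1}$-large set $X$ is $\omega^m\cdot a$-large for every $a\le\min X$.

**(L3)** *If $X$ is $\omega^m$-large and $m\ge2$, then $\max X\ge2^{\min X}$.* Indeed, $X$ is $\omega^2$-large, so it contains $\min X$ successive $\omega$-large sets. The maximum of each of these is at least twice its minimum.

Fix $k\ge2$. Let $r(d)$ be the least integer such that every $k$-colouring of the pairs of an $r(d)$-element set has a homogeneous set of size $2d$. Then $r(1)=2$, and $2d\le r(d)\le k^{2kd}$ by the classical bound [GRS, §1.1]. For $t\ge\max(k,16)$ we have $t^4\le2^t$, and therefore
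$$
k^{2t}\cdot4r(t)\ \le\ t^{2t+1+2t^2}\ \le\ t^{4t^2}\ \le\ 2^{t^3}\ \le\ 2^{2^t}. \tag{1}
$$

**Proposition 5.** *Let $d\ge1$, let $n_1,\dots,n_k\ge0$, and put $m=n_1+\dots+n_k$. Let $X$ be $\omega^{m+1}\cdot4r(d)$-large with $\min X\ge k$. Then every colouring $f:[X]^2\to\{1,\dots,k\}$ has, for some $i$, an $\omega^{n_i}\cdot d$-large homogeneous set of colour $i$.*

*Proof.* We use induction on $m$, for all $d$ simultaneously. Put $r=r(d)$. If $m=0$, we only need a homogeneous set of size $d$, and $|X|\ge r$ provides one. So let $m\ge1$.

**Step 1: choose blocks.** The set $X$ contains $4r$ successive $\omega^{m+1}$-large blocks. Let $X_0$ be the union of the first $r$. Of the remaining $3r$, keep the third, the sixth, and so on, and call these $X_1<\dots<X_r$.

For $1\le j\le r$, put $t_j=\max X_{j-1}$. Then $t_j\ge\max(r,k,16)$, where the bound $16$ comes from applying (L3) to the first two blocks of $X_0$. Two discarded blocks lie between $X_{j-1}$ and $X_j$, so (L3) also gives $\min X_j\ge2^{2^{t_j}}$. By (L2) and (1),
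$$
X_j\ \text{ is }\ \omega^m\cdot\big(k^{2t_j}\cdot4r(t_j)\big)\text{-large}. \tag{2}
$$

**Step 2: make the colour between blocks constant.** For $j=r,r-1,\dots,1$ in turn, we choose a set $Z_j\subseteq X_j$ and a point $z_j\in Z_j$. The set
$$P_j=X_1\cup\dots\cup X_{j-1}\cup\{z_{j+1},\dots,z_r\}$$
has at most $t_j+r\le2t_j$ elements. Classify the points $v\in X_j$ by the vector $(f(u,v))_{u\in P_j}$. There are at most $k^{2t_j}$ classes. By (2) and Corollary 4(b), some class $Z_j$ is $\omega^m\cdot4r(t_j)$-large. Pick any $z_j\in Z_j$.

If $j<l$, $u\in Z_j$ and $v\in Z_l$, then
$$f(u,v)=f(u,z_l)=f(z_j,z_l),$$
first because $u\in P_l$, and then because $z_l\in P_j$. Apply the definition of $r$ to $\{z_1,\dots,z_r\}$. We obtain a colour $i$ and $2d$ of the sets $Z_j$, such that all pairs joining two different chosen sets have colour $i$.

**Step 3: lower the exponent of colour $i$.** If $n_i=0$, the $2d$ chosen points $z_j$ already form the required set. Otherwise, divide the chosen sets into $d$ consecutive couples.

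Consider one couple $Z_j<Z_l$. Since $Z_l$ is $\omega^m\cdot4r(t_l)$-large, the induction hypothesis applies to it, with $n_i-1$ in place of $n_i$ and $t_l$ in place of $d$.

If it returns a set of colour $i'\ne i$, then this set is $\omega^{n_{i'}}\cdot t_l$-large. We are then done, because $t_l\ge r\ge d$.

Otherwise it returns an $\omega^{n_i-1}\cdot t_l$-large homogeneous set $H\subseteq Z_l$ of colour $i$. The set $\{z_j\}\cup H$ is also homogeneous of colour $i$. Since $z_j\le t_l$, it is $\omega^{n_i}$-large by (L1) and (L2).

If this second alternative holds for all $d$ couples, take the union of the $d$ sets obtained. It is homogeneous of colour $i$ by Step 2, and $\omega^{n_i}\cdot d$-large by (L1). ∎

**Proof of Theorem B.** Let $X$ be $\omega^{kn+1}\cdot9$-large. If $k=1$, then $X$ itself is homogeneous and $\omega^n$-large.

Let $k\ge2$, and take nine successive $\omega^{kn+1}$-large subsets of $X$. The first has at least $N(\omega^{kn+1})=kn+2$ elements. So the union of the other eight has minimum greater than $k$, and it is $\omega^{kn+1}\cdot4r(1)$-large. Apply Proposition 5 to this union, with $d=1$ and $n_1=\dots=n_k=n$.

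Finally, by (L2), every $\omega^{kn+3}$-large set is $\omega^{kn+2}$-large, and every $\omega^{kn+2}$-large set with minimum at least $9$ is $\omega^{kn+1}\cdot9$-large. ∎
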